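\documentclass[aps,prl,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\kb}[2]{|#1\rangle\!\langle #2|}
\newcommand{\result}[1]{\boxed{\parbox{0.8\linewidth}{\raggedright #1}}}

\begin{document}

\title{Weight Selection Rules Force Time-Reversal Symmetry in Quantum Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kramers doublet of $n$ qubits is known to satisfy the Knill--Laflamme conditions at every even weight. We turn this selection rule into a classification. Any qubit code that detects the errors of the single weight $n-1$ is a Kramers doublet, so one weight implies all even weights. That weight can be replaced by a window of alternate weights lying as low as $n/2$ to $3n/4$. The full selection rule, imposed only through weight $(n+1)/2$, also forces the symmetry, and this threshold is sharp for $n\equiv3\pmod4$. Finally, in arbitrary local dimensions and without assuming additivity, we find all codes whose undetected weights lie in one residue class. At distance two or more the modulus must be two, and the logical information must be a Kramers doublet of qubits.
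\end{abstract}

\maketitle

\emph{Introduction.---}
Selection rules have often been found before the symmetries behind them. Laporte sorted the levels of iron into two classes, with transitions only between the classes, three years before Wigner traced the rule to spatial inversion \cite{Laporte,Wigner}. Once a symmetry is seen to imply a rule, two questions remain: can the rule hold without the symmetry, and are there other rules of the same kind? Classical coding theory has a celebrated answer to the second question. The Gleason--Pierce theorem says that, apart from sums of codes of length two, a self-dual code can have all its weights divisible by an integer greater than one only over the fields with two, three, or four elements \cite{RainsSloane}. Kim and Liu gave a version for additive codes \cite{KimLiu}.

Kubischta and Teixeira recently found a weight selection rule for quantum codes \cite{KT}, extending a result on real codes with transversal Pauli gates \cite{KTS}. They showed that a Kramers doublet, meaning a two-dimensional time-reversal-invariant code on an odd number of qubits, satisfies the Knill--Laflamme conditions \cite{KL} for all errors of even weight. Such a code has odd distance, and it corrects one error as soon as it detects one. The rule has since been used to raise the distance of codes built from invariant states \cite{Teixeira}. These results give a sufficient condition. They do not say how much of the rule can hold without time reversal, or whether qudits and other moduli have rules of their own.

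The closest work in the reverse direction concerns single qubit states and uses whole classes of weights. A pure multiqubit state is time-reversal invariant exactly when all of its odd correlations vanish \cite{WHG}, and Miller and Eisert showed that its correlation weights cannot all be divisible by an integer greater than two \cite{ME}. Their proof, like that of Gleason and Pierce, relies on a self-dual weight enumerator. For a code that stores information, the enumerator of undetected errors is not self-dual.

Here we answer both questions by exploiting the low rank of logical operators. If an $n$-qubit code of any dimension $K\geq2$ detects the errors of weight exactly $n-1$, then $n$ is odd, $K=2$, and the code is invariant under time reversal. One Knill--Laflamme weight therefore yields every even weight, with no symmetry assumed.

This rigidity extends far from the top weight. A window of alternate weights starting up to about $n/4$ below the top also forces a Kramers doublet. If the other half of the selection rule, that odd errors act tracelessly, is imposed as well, then the weights through $(n+1)/2$ decide all the rest. Explicit codes show that this threshold cannot be lowered in general.

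The same method classifies codes on registers of arbitrary, even unequal, local dimensions. Suppose that a code has distance at least two and that its undetected weights are all congruent modulo some $c\geq2$. We show that $c=2$ and that, after sites in a fixed state are removed, the code is a Kramers doublet of qubits. This is a Gleason--Pierce theorem for general quantum codes, and the Kramers rule is the only entry on its list.

\emph{Weights of low-rank operators.---}
Let $\Hil=\bigotimes_{i=1}^n\Hil_i$ with $2\leq\dim\Hil_i<\infty$, and write $\Hil_T$ for the space of a set $T$ of sites. Let $\mathcal E_w$ be the span of the product operators that are traceless on $w$ sites and equal to the identity elsewhere. These spaces are mutually orthogonal. For qubits, $\mathcal E_w$ is spanned by the Pauli strings of weight $w$.

A \emph{code} is a subspace $\C\subseteq\Hil$ of dimension $K\geq2$, with projector $P$. It \emph{detects weight} $w$ if $PEP$ is a multiple of $P$ for all $E\in\mathcal E_w$. Its distance $d$ is the least undetected weight.

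It is convenient to count idle sites. Let $O^{[s]}$ be the component of an operator $O$ in $\mathcal E_{n-s}$, with $O^{[s]}=0$ for $s>n$. Throughout, $M=\kb\psi\phi$ with $\psi,\phi\neq0$. An operator on $\C$ is scalar exactly when its matrix elements between orthogonal vectors vanish. Hence $\C$ detects weight $n-s$ if and only if
\begin{equation}
 M^{[s]}=0\quad\text{for all orthogonal }\psi,\phi\in\C.
 \label{eq:detect}
\end{equation}

A \emph{probe} outside $T$ assigns to each site $i\notin T$ a bra $x_i$ and a ket $y_i$ with $x_iy_i=0$. Put $x=\bigotimes x_i$ and $y=\bigotimes y_i$. The probe compresses $O$ to the operator $O_T=xOy$ on $\Hil_T$, without increasing its rank. We have $\Tr(O_TE)=\Tr[O(E\otimes yx)]$, and the operators $y_ix_i$ span the traceless operators on site $i$. Therefore
\begin{align}
 O^{[s]}=0&\ \Longrightarrow\ (O_T)^{[s]}=0\ \text{ for all }T,
 \label{eq:inherit}\\
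 O^{[s]}=0&\iff\Tr O_T=0\ \text{ for all }|T|=s.
 \label{eq:trace}
\end{align}
Both right-hand sides range over all probes, and the idle sites of $O_T$ are counted within $T$.

The probes outside $T$ form a product of irreducible quadrics, which is an irreducible variety. Any two nonempty Zariski-open sets of probes thus intersect. For $T=\varnothing$, we can make $x|\psi\rangle$ and $\langle\phi|y$ both nonzero, so
\begin{equation}
 M^{[0]}\neq0.
 \label{eq:top}
\end{equation}
In particular, no code detects weight $n$. For $\phi=\psi$, Eq.~\eqref{eq:top} is the known fact that pure states have full-body correlations \cite{Tran}.

Low rank also limits the gaps between weights. Let $O$ have rank at most $r$, and suppose that $O^{[s]}=\dots=O^{[h-1]}=0$ but $O^{[h]}\neq0$, where $0\leq s<h$. By Eq.~\eqref{eq:trace}, there are a set $T$ of size $h$ and a probe with $\Tr O_T\neq0$. By Eq.~\eqref{eq:inherit}, $O_T$ has no components of weight $1,\dots,h-s$. For every $S\subset T$ of size $s$, the partial trace $\Tr_SO_T$ is then a nonzero multiple of the identity. It is also a sum of $\dim\Hil_S$ operators of rank at most $r$. As in the Schmidt-rank bound for uniform states, this gives
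\begin{equation}
 \dim\Hil_{T\setminus S}\leq r\dim\Hil_S.
 \label{eq:rank}
\end{equation}

We need two cases. For $r=s=1$, choosing $S$ to be a smallest site of $T$ gives $h\leq2$. Thus, in any local dimensions,
\begin{equation}
 M^{[1]}=M^{[2]}=0\ \Longrightarrow\ M=M^{[0]}.
 \label{eq:gapone}
\end{equation}
For qubits and $r=2$, Eq.~\eqref{eq:rank} gives $h\leq2s+1$. Thus, for an operator of rank at most two on qubits,
\begin{multline}
 O^{[s]}=\dots=O^{[2s+1]}=0\\
 \Longrightarrow\ O^{[h]}=0\ \text{ for all }h\geq s.
 \label{eq:gaptwo}
\end{multline}

A first consequence is that, for $n\geq2$,
\begin{equation}
 \text{no code detects both weights $n-1$ and $n-2$.}
 \label{eq:notboth}
\end{equation}
By Eq.~\eqref{eq:gapone}, such a code would detect every weight below $n$. Orthonormal codewords $\psi,\phi$ would have the same marginal $\rho$ on site 1 and would satisfy $\Tr_1M=0$. But $\|\Tr_1M\|_2^2$ equals the overlap of their two marginals, which is $\Tr\rho^2>0$.

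\emph{One weight forces time reversal.---}
Until the last section all sites are qubits. Time reversal is the antiunitary $\Theta\psi=(iY)^{\otimes n}\overline\psi$, with $\Theta^2=(-1)^n$. The linear spin flip
\begin{equation}
 \widetilde O=\Theta O^\dagger\Theta^{-1}
\end{equation}
multiplies $\mathcal E_w$ by $(-1)^w$. A code is a \emph{Kramers doublet} if $n$ is odd, $K=2$, and $\Theta\C=\C$. The rule of Ref.~\cite{KT} states that, on a Kramers doublet, every Pauli string $E$ obeys
\begin{equation}
 \begin{aligned}
 PEP&\in\mathbb CP&&\text{if $\wt(E)$ is even},\\
 \Tr(PE)&=0&&\text{if $\wt(E)$ is odd}.
 \end{aligned}
 \label{eq:rule}
\end{equation}

To reverse it, collect the components of $M$ with an odd number of idle sites:
\begin{equation}
 N=2\sum_{s\ \mathrm{odd}}M^{[s]}
  =\kb\psi\phi-(-1)^n\kb{\Theta\phi}{\Theta\psi}.
 \label{eq:N}
\end{equation}
This operator has rank at most two, as noted for $\phi=\psi$ in Ref.~\cite{WHG}, and $N^{[0]}=0$. If $M^{[1]}=0$, then Eq.~\eqref{eq:gaptwo} with $s=0$ gives $N=0$, so $\Theta\phi\propto\psi$. Conversely, substituting $\Theta\phi\propto\psi$ in Eq.~\eqref{eq:N} gives $N=0$. Hence
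\begin{equation}
 M^{[1]}=0\iff N=0\iff\Theta\phi\propto\psi.
 \label{eq:pair}
\end{equation}

Suppose that $\Theta\phi\propto\psi$ for all nonzero orthogonal $\psi,\phi\in\C$. Then $\psi$ determines the ray of $\phi$, so $K=2$. Also, $\Theta$ maps every codeword to an orthogonal codeword. If $n$ were even, $\Theta$ would be an antilinear involution of $\C$ and would fix a nonzero codeword, which is impossible. So $\C$ is a Kramers doublet. Together with Eqs.~\eqref{eq:detect}, \eqref{eq:rule}, and \eqref{eq:pair}, this proves
\begin{equation}
 \result{An $n$-qubit code detects weight $n-1$ if and only if it is a Kramers doublet.}
 \label{eq:single}
\end{equation}
In particular, a code that detects weights $1$ and $n-1$ corrects an arbitrary single-qubit error.

\emph{Windows of weights.---}
The weight $n-1$ is the case $t=1$ of a more general statement:
\begin{equation}
 \result{Let $t\geq1$ be odd, with $4t\leq n+6$. An $n$-qubit code detects the weights $n-t,\ n-t-2,\ \dots,\ n-2t+1$ if and only if it is a Kramers doublet.}
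 \label{eq:window}
\end{equation}
A Kramers doublet detects these weights because they are even. For the converse, suppose that $\C$ detects them and is not a Kramers doublet. We derive $4t\geq n+7$ in three steps.

The first step turns the hypothesis into a bound on singlets. For orthogonal codewords, $N^{[s]}$ vanishes for all even $s$ and for $s=t,t+2,\dots,2t-1$. Equation~\eqref{eq:gaptwo} with $s=t-1$ shows that every nonzero component of $N$ has at most $t-2$ idle sites.

Identify operators with vectors in $\Hil\otimes\Hil$ through the linear map
\begin{equation}
 \kb ab\longmapsto a\otimes\Theta b.
 \label{eq:vec}
\end{equation}
On each site, this sends the identity to a singlet and the traceless operators to triplets. It sends $N$ to $\psi\wedge\Theta\phi$, where $a\wedge b=a\otimes b-b\otimes a$. Let $\mathcal X$ be the set of vectors $a\wedge b$ all of whose components have at most $t-2$ singlets. It is a closed cone, invariant under $G=\mathrm{SL}(2,\mathbb C)^n$ acting equally on both copies.

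By the argument before Eq.~\eqref{eq:single}, there are orthonormal $u_0,u_1\in\C$ with $\Theta u_1\not\propto u_0$. For $\zeta\in\mathbb C^2$ put $u(\zeta)=\zeta_0u_0+\zeta_1u_1$, and let $\theta$ be time reversal on $\mathbb C^2$. Since $\theta\zeta\perp\zeta$,
\begin{equation}
 \omega(\zeta)=u(\zeta)\wedge\Theta u(\theta\zeta)
\end{equation}
lies in $\mathcal X$. It is a nonzero homogeneous quadratic polynomial in $\zeta$, because the two conjugations cancel. From $\theta^2=-1$ and $\Theta^2=(-1)^n$ we get
\begin{equation}
 (\Theta\otimes\Theta)\,\omega(\zeta)=(-1)^n\omega(\theta\zeta).
 \label{eq:real}
\end{equation}

The second step finds a covariant of small spin that does not vanish on this curve. A \emph{covariant} of type $(k;m_1,\dots,m_n)$, with $k\geq1$, is a $G$-equivariant homogeneous polynomial map of degree $k$,
\begin{equation}
 F:\Lambda^2\Hil\to V_m=\bigotimes_i\operatorname{Sym}^{m_i}\mathbb C^2.
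\end{equation}
Its \emph{slope} is $\sum_im_i/(2k)$. Call it \emph{active} if $F(\omega(\zeta))$ is not identically zero. Some projection of $\Lambda^2\Hil$ onto an irreducible summand is active.

There is an active covariant of least slope. Indeed, covariants are the multihomogeneous $G$-invariant polynomials on $\Lambda^2\Hil\oplus(\mathbb C^2)^{\oplus n}$. By Hilbert's theorem, the invariants of a reductive group in a finite-dimensional representation form a finitely generated algebra \cite{DK}. We choose multihomogeneous generators. All have $k\geq1$, since $\mathrm{SL}(2,\mathbb C)$ has no nonconstant invariant on $\mathbb C^2$. The expansion of an active covariant contains a monomial of the same type whose factors are all active generators. Its slope is a weighted mean of their slopes, so the minimum is attained by a generator.

Let $F$ be active of least slope, and put $f(\zeta)=F(\omega(\zeta))$. We claim that
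\begin{equation}
 \sum_im_i\leq2k.
 \label{eq:slope}
\end{equation}
Let $F'$ be any covariant of the same type, and define $f'$ likewise. Projecting $F\otimes F'$ onto an irreducible summand of $V_m\otimes V_m$ other than $V_{2m}$ gives a covariant of smaller slope, which cannot be active. Therefore
\begin{equation}
 f(\zeta)\otimes f'(\zeta)\in V_{2m}\quad\text{for all }\zeta.
 \label{eq:cartan}
\end{equation}

First take $F'=F$. On $V_{2m}$, the two spins at site $i$ satisfy $\bm J_i\cdot\bm J_i'=m_i^2/4$. Hence $|\langle\bm J_i\rangle|=m_i/2$ in the state $f(\zeta)$ whenever it is nonzero, and this state is a product of spin-coherent states:
\begin{equation}
 f(\zeta)=\gamma(\zeta)\bigotimes_{i:\,m_i>0}\ell_i(\zeta)^{\otimes m_i}.
 \label{eq:coherent}
\end{equation}
Contracting all but one factor $\mathbb C^2$ of $f$ with a fixed generic bra gives a polynomial vector parallel to $\ell_i$. After removing common factors, we may take the two entries of $\ell_i$ to be coprime homogeneous polynomials of some degree $\delta_i$. The tensor product in Eq.~\eqref{eq:coherent} is then nonzero for all $\zeta\neq0$. So the rational function $\gamma$ has no poles and is a polynomial. Comparing degrees gives $\sum_im_i\delta_i\leq2k$.

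Next take $F'=\Theta_m\circ F\circ(\Theta\otimes\Theta)$, where $\Theta_m$ is time reversal on $V_m$. This map is holomorphic and $\mathrm{SU}(2)^n$-equivariant, so it is a covariant of the same type. By Eq.~\eqref{eq:real}, $f'(\zeta)=\pm\Theta_mf(\theta\zeta)$. All vectors in $V_{2m}$ are symmetric under exchange of the two copies, so Eq.~\eqref{eq:cartan} makes $f(\zeta)$ and $f'(\zeta)$ parallel. Thus $\ell_i(\zeta)\propto\theta\ell_i(\theta\zeta)$ for generic $\zeta$. No nonzero constant vector satisfies this, because $\theta\ell\perp\ell$. Hence $\delta_i\geq1$ whenever $m_i>0$, and Eq.~\eqref{eq:slope} follows. This degree count is in the spirit of the instability-flag method of Ref.~\cite{RR}.

The third step uses $F$ to find an almost unpolarized vector in $\mathcal X$. We follow Mumford's argument relating covariants to marginals \cite{Ness}, which also underlies entanglement polytopes \cite{Walter}. The span of $F(\mathcal X)$ is a nonzero invariant subspace, so it is all of $V_m$. The coefficient $F_0=\langle0\cdots0|F$ therefore does not vanish on $\mathcal X$. For lower triangular $g=(g_i)\in G$ it satisfies
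\begin{equation}
 F_0(g\omega)=F_0(\omega)\prod_i(g_i)_{00}^{m_i}.
\end{equation}
Let $\omega_*$ maximize $|F_0|$ over the unit vectors of $\mathcal X$. Then $\log|F_0(g\omega_*)|-k\log\|g\omega_*\|$ is stationary at $g=I$. Differentiate along $g_i=e^{\epsilon Z}$ for real $\epsilon$, and along $g_i=I+\epsilon\kb10$ for complex $\epsilon$. The two copies of $\omega_*$ have equal marginals, so in either copy
\begin{equation}
 \langle X_i\rangle=\langle Y_i\rangle=0,\qquad
 \langle Z_i\rangle=\frac{m_i}{2k}.
\end{equation}
Equation~\eqref{eq:slope} now gives $\sum_i|\langle\bm\sigma_i\rangle|^2\leq1$.

Write $\omega_*=(a\wedge b)/\sqrt2$ with $a,b$ orthonormal. For any Hermitian $\sigma$,
\begin{equation}
 \langle\sigma\otimes\sigma\rangle
 =\sigma_{aa}\sigma_{bb}-|\sigma_{ab}|^2
 \leq\Big(\frac{\sigma_{aa}+\sigma_{bb}}2\Big)^2,
\end{equation}
and the right side is $\langle\sigma\otimes I\rangle^2$. The mean number of singlets in $\omega_*$ is therefore
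\begin{equation}
 \sum_i\frac{1-\langle\bm\sigma_i\cdot\bm\sigma_i'\rangle}4
 \geq\frac{n-1}4.
\end{equation}
It is at most $t-2$, since $\omega_*\in\mathcal X$. Hence $4t\geq n+7$, which proves Eq.~\eqref{eq:window}.

\emph{The rule through half the length.---}
When both lines of Eq.~\eqref{eq:rule} are imposed, lower weights suffice:
\begin{equation}
 \result{Let $n$ be odd and $K=2$. If Eq.~\eqref{eq:rule} holds for $\wt(E)\leq(n+1)/2$, then $\C$ is a Kramers doublet. For every $n\equiv3\pmod4$, this fails with $(n-1)/2$ in place of $(n+1)/2$.}
 \label{eq:half}
\end{equation}
The case $n=1$ is trivial, so let $n=2p+1\geq3$. Choose an orthonormal basis $u_0,u_1$ of $\C$, add a reference qubit, and put $\Psi=(|0\rangle u_0+|1\rangle u_1)/\sqrt2$. On these $n+1$ qubits $\Theta^2=1$. Equation~\eqref{eq:rule} holds for $E$ exactly when $\langle\Psi|\sigma\otimes E|\Psi\rangle=0$ for every Pauli $\sigma$ that makes the total weight odd.

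Let $T$ be any set of $p$ code qubits. By hypothesis, $\Psi$ and $\Theta\Psi$ have the same marginal outside $T$. So $\Theta\Psi=U\Psi$ for some unitary $U$ on $T$. Call every such $U$ \emph{admissible}. We compare these unitaries, much as in the study of states not determined by their marginals \cite{WL}.

Admissible $U,U'$ on disjoint sets commute, so $U^j\Psi=U'^j\Psi$ for all $j\geq0$. By polynomial interpolation, they split $\Psi$ into the same eigenvectors,
\begin{equation}
 \Psi=\sum_\lambda\Psi_\lambda,\qquad
 U\Psi_\lambda=U'\Psi_\lambda=\lambda\Psi_\lambda.
\end{equation}
Two $p$-sets that differ in at most one element are both disjoint from a third $p$-set. This decomposition is therefore common to all admissible unitaries.

If $U$ is admissible, so is $\Theta U^{-1}\Theta^{-1}$, and $\Theta\Psi_\lambda$ lies in the $\lambda$-eigenspace of the latter. Comparing eigencomponents in $\sum_\lambda\Theta\Psi_\lambda=\Theta\Psi=\sum_\lambda\lambda\Psi_\lambda$ gives $\Theta\Psi_\lambda=\lambda\Psi_\lambda$.

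Suppose that $a=\Psi_\lambda$ and $b=\Psi_\mu$ are both nonzero, with $\lambda\neq\mu$, and put $O=\kb ba$. Then $\widetilde O$ is a nonzero multiple of $\kb ab$, so $\widetilde Ob\neq0$. On one qubit the spin flip is $O\mapsto(\Tr O)I-O$. Hence
\begin{equation}
 \widetilde O=\sum_S(-1)^{n+1-|S|}\,I_S\otimes\Tr_SO,
 \label{eq:inversion}
\end{equation}
where $S$ runs over the subsets of all $n+1$ qubits. Either $S$ or its complement contains a set $T$ of $p$ code qubits. Let $\Pi$ be the $\lambda$-eigenprojector of an admissible unitary on $T$, so that $O\Pi=O$ and $\Pi b=0$. If $T\subseteq S$, then $\Tr_SO=\Tr_S(\Pi O)=0$. If $T\cap S=\varnothing$, then $I_S\otimes\Tr_SO=(I_S\otimes\Tr_SO)\Pi$. In both cases the term annihilates $b$, which contradicts $\widetilde Ob\neq0$. So only one eigenvalue occurs and $\Theta\Psi\propto\Psi$. Tracing out the reference gives $\Theta\C=\C$.

For sharpness, consider on $4r$ qubits the state
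\begin{equation}
 |\Gamma\rangle=\frac{|0\cdots0\rangle+|1\cdots1\rangle}2+\frac i{\sqrt2}|D\rangle,
\end{equation}
where $|D\rangle$ is the Dicke state with $2r$ excitations. Both $|0\cdots0\rangle+|1\cdots1\rangle$ and $|D\rangle$ are fixed by $\Theta$. So neither has odd correlations, and $\Theta\Gamma\perp\Gamma$. A Pauli string connecting them has weight at least $2r$. Thus all odd correlations of $\Gamma$ through weight $2r$ vanish. In particular its one-qubit marginals are maximally mixed, so $\Gamma$ purifies a two-dimensional code on $n=4r-1$ qubits. That code obeys Eq.~\eqref{eq:rule} through weight $2r-1=(n-1)/2$. It is not a Kramers doublet, since the rule at all weights would give $\Theta\Gamma\propto\Gamma$. This completes the proof of Eq.~\eqref{eq:half}.

The same state limits Eq.~\eqref{eq:window}. The code $\mathbb C^2\otimes\Gamma$ on $n=4r+1$ qubits is not a Kramers doublet, but it detects every even weight through $2r$. This covers the window with $t=(n+1)/2$. For $r=1$ we have $4t=n+7$, so $n+6$ cannot be replaced by $n+7$. For large $n$, the best range of $t/n$ ends between $1/4$ and $1/2$, and we have not determined where.

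\emph{Shadows measure the violation.---}
Summing over a whole parity class gives a quantitative converse. It needs only the linear identities behind the enumerators of Shor, Laflamme, and Rains \cite{SL,Rains}. Let $A_w$ and $B_w$ be the sums of $|\Tr(PE)|^2/K^2$ and $\Tr(PEPE)/K$ over the Pauli strings of weight $w$. Then $B_w-A_w\geq0$, with equality exactly when weight $w$ is detected. The first shadow coefficient is $\mathcal S_0=\Tr(P\widetilde P)/K\leq1$.

Parseval's identity gives $\sum_wA_w=2^n/K$ and $\sum_w(-1)^wA_w=2^n\mathcal S_0/K$. Site by site, one checks that $\sum_EEPE=2^nKI$ and $\sum_E(-1)^{\wt(E)}EPE=(-2)^n\widetilde P$. These give $\sum_wB_w=2^nK$ and $\sum_w(-1)^wB_w=(-2)^n\mathcal S_0$. The fraction of $\sum_w(B_w-A_w)$ that comes from weights with $n-w$ odd is therefore
\begin{equation}
 \eta=\frac12\left(1-\frac{\mathcal S_0}{K+(-1)^n}\right).
 \label{eq:eta}
\end{equation}
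Thus $\eta<1/4$ already forces $n$ to be odd and $K=2$.

For odd $n$ and $K=2$, the operator $R=(P+\widetilde P)/2$ commutes with $\Theta$, has rank at most four, and satisfies $\Tr R=2$ and $\Tr R^2=1+\mathcal S_0$. By Kramers degeneracy, its four largest eigenvalues are $(1\pm\sqrt{\mathcal S_0})/2$, each taken twice. Every Kramers doublet $P'$ has $\Tr(PP')=\Tr(RP')\leq1+\sqrt{\mathcal S_0}$, with equality for a top doublet of $R$. Since $\mathcal S_0=1-2\eta$,
\begin{equation}
 \min_{P'}\|P-P'\|_2^2=2\big(1-\sqrt{1-2\eta}\big)\leq4\eta.
\end{equation}
A code that nearly obeys the rule is close to a Kramers doublet, with a constant independent of $n$.

\emph{Beyond qubits.---}
We return to arbitrary local dimensions. Call a nonempty set of sites a \emph{spectator} if it is in the same pure state for all codewords. Call a two-site state a \emph{maximally entangled pair} if both of its marginals are maximally mixed. The full classification is
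\begin{equation}
 \result{For any code on $n$ sites, the following are equivalent.\\[2pt]
 (i) It detects weight $n-1$.\\[2pt]
 (ii) It detects all weights $w$ with $n-w$ odd.\\[2pt]
 (iii) Up to the order of the sites, it is $\C_0\otimes g_1\otimes\dots\otimes g_l$ with $l\geq0$. Here $\C_0$ is a Kramers doublet of qubits or a subspace of one site, and each $g_a$ is a maximally entangled pair or a multiqubit state with $\Theta g_a\propto g_a$.}
 \label{eq:classify}
\end{equation}
Suppose (iii) holds. For orthogonal codewords, $M$ is a tensor product, and each factor has components only with an even number of idle sites. For the qubit factors this is Eq.~\eqref{eq:pair}. For a single site it holds because the factor is traceless, and for a pair it holds by definition. So (iii) implies (ii), which implies (i).

The proof that (i) implies (iii) rests on one difference between qubits and larger sites: in dimension three or more, any two bras annihilate a common nonzero ket. This gives a product criterion. Suppose that all sites outside $T$ have dimension at least three, and that on a nonempty Zariski-open set of probes the ray of $x\psi\in\Hil_T$ is determined by $y$ alone. Then $\psi$ is a product across the cut between $T$ and its complement.

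To see this, consider the triples $(x,x',y)$ with $y_i\neq0$ and $x_iy_i=x_i'y_i=0$ for all $i\notin T$. They form a vector bundle over the space of the $y_i$, hence an irreducible variety. On a nonempty open subset, both $(x,y)$ and $(x',y)$ lie in the given set of probes, so $x\psi\wedge x'\psi=0$. This polynomial identity then holds for all triples. Every pair $(x,x')$ occurs in some triple. Thus all the vectors $x\psi$ are parallel, and $\psi$ is a product.

Now let $M^{[1]}=0$, and let $Q$ be the set of qubit sites. The criterion has two consequences.

(a) The state $\psi$ is a product across the cut between $Q$ and its complement. Indeed, if both sides are nonempty, apply Eqs.~\eqref{eq:inherit} and \eqref{eq:pair} to $M_Q$. Whenever $M_Q\neq0$ they give $x\psi\propto\Theta(y^\dagger\phi)$, so the criterion applies.

(b) If $Q=\varnothing$, $|T|=2$, and $\Tr M_T\neq0$ for some probe, then $\psi$ is a product across the cut between $T$ and its complement. To prove this, view the two-site tensors $x|\psi\rangle$ and $\langle\phi|y$ as matrices $L(x)$ and $W(y)^{\mathsf T}$. The two partial traces of $M_T$ are $LW$ and $(WL)^{\mathsf T}$. By Eq.~\eqref{eq:inherit}, both are multiples of the identity. Wherever $\Tr M_T\neq0$ these multiples are nonzero, so $L(x)\propto W(y)^{-1}$, and the criterion applies again.

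Assume (i). Remove spectators until none remain, and split their state as far as possible. This gives $\C=\C_0\otimes g_1\otimes\dots\otimes g_l$, where $\C_0$ has no spectator and no $g_a$ is a product across a nontrivial cut. For rank-one operators,
\begin{equation}
 (M\otimes M')^{[1]}=M^{[1]}\otimes M'^{[0]}+M^{[0]}\otimes M'^{[1]}.
\end{equation}
The two terms are orthogonal. By Eq.~\eqref{eq:top}, their sum vanishes only if $M^{[1]}$ and $M'^{[1]}$ both do. So $\C_0$ satisfies (i) on its own sites, and $(\kb{g_a}{g_a})^{[1]}=0$ for every $a$.

Take $M=\kb{g_a}{g_a}$. By (a), either all sites of $g_a$ are qubits or none are. In the first case, Eq.~\eqref{eq:pair} gives $\Theta g_a\propto g_a$. In the second, $\Tr M\neq0$ and Eq.~\eqref{eq:gapone} give $M^{[2]}\neq0$. By Eq.~\eqref{eq:trace} and (b), $g_a$ has exactly two sites. Then $M^{[1]}=0$ says that it is a maximally entangled pair.

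Next take $\C_0$, on $n_0$ sites. If $n_0=1$ we are done, so let $n_0\geq2$. Its codewords cannot all be products across one nontrivial cut. If they were, each would share a factor with a fixed nonzero codeword $a\otimes b$, since their sum is also a product. A vector space is not a union of two proper subspaces, so one factor would be common to all codewords, and it would be a spectator. By (a), therefore, either all sites of $\C_0$ are qubits or none are. In the first case $\C_0$ is a Kramers doublet, by Eq.~\eqref{eq:single}.

The second case cannot occur. By Eq.~\eqref{eq:notboth}, there would be orthogonal $\psi,\phi\in\C_0$, a two-site set $T$, and a probe with $\Tr M_T\neq0$. Since $\Tr M=0$, the complement of $T$ is nonempty. The trace stays nonzero when $\psi$ is replaced by a nearby codeword $\psi'$ and $\phi$ by its component orthogonal to $\psi'$. By (b), all codewords near $\psi$ are products across this cut. Being a product is a polynomial condition, so all codewords are, which we have just excluded. This proves Eq.~\eqref{eq:classify}.

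Now suppose that $d\geq2$, so that $n\geq2$, and that all undetected weights are congruent modulo $c\geq2$. Weight $n$ is undetected by Eq.~\eqref{eq:top}, so weight $n-1$ is detected and Eq.~\eqref{eq:classify} applies. Weight $n-2$ is undetected by Eq.~\eqref{eq:notboth}, so $c=2$. A one-site $\C_0$ would give $d=1$. Each $g_a$ has an even number of sites, so $n$ is odd. We obtain
\begin{equation}
 \result{If $d\geq2$ and all undetected weights are congruent modulo $c\geq2$, then $c=2$, these weights are odd, and the code is a Kramers doublet of qubits together with spectators.}
 \label{eq:GP}
\end{equation}
In particular, no error-detecting code obeys such a rule if $K\geq3$, or if all its sites have dimension at least three.

Spins carry a different grading, by total spherical-tensor rank. On $\bigotimes_a\Hil_{j_a}$ the largest total rank is $n=\sum_a2j_a$, and $\Theta^2=(-1)^n$. For odd $n$, a two-dimensional time-reversal-invariant code detects every even total rank \cite{KT}. Here too, total rank $n-1$ alone forces such a doublet. The map \eqref{eq:vec} sends local rank $k$ to pair spin $k$. Represent $\psi$ and $\chi=\Theta\phi$ by polynomials of degree at most $2j_a$ in variables $z_a$. Projection onto spin $2j_a$ is multiplication of polynomials, and projection onto spin $2j_a-1$ is their Wronskian \cite{Olver}. Up to nonzero constants, the components of $M$ of total rank $n-1$ are therefore
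\begin{equation}
 \psi\,\partial_{z_a}\chi-\chi\,\partial_{z_a}\psi.
\end{equation}
They all vanish exactly when $\chi/\psi$ is constant, that is, when $\Theta\phi\propto\psi$. The argument before Eq.~\eqref{eq:single} then applies unchanged.

Time reversal is thus necessary as well as sufficient for its selection rule. On qubits, the symmetry can be recovered from one weight, from a window of weights, or from the rule through half the length, and the shadow measures how far a code is from having it. In other local dimensions no substitute exists. Whenever an error-detecting code confines its undetected errors to one residue class of weights, its logical information is a single qubit stored in a Kramers doublet.

\begin{thebibliography}{99}

\bibitem{Laporte}
O. Laporte, Die Struktur des Eisenspektrums, Z. Phys. \textbf{23}, 135 (1924).

\bibitem{Wigner}
E. Wigner, Einige Folgerungen aus der Schr\"odingerschen Theorie f\"ur die Termstrukturen, Z. Phys. \textbf{43}, 624 (1927).

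\bibitem{RainsSloane}
E. M. Rains and N. J. A. Sloane, Self-dual codes, in \emph{Handbook of Coding Theory}, edited by V. S. Pless and W. C. Huffman (Elsevier, Amsterdam, 1998).

\bibitem{KimLiu}
J.-L. Kim and X. Liu, A generalized Gleason--Pierce--Ward theorem, Des. Codes Cryptogr. \textbf{52}, 363 (2009).

\bibitem{KT}
E. Kubischta and I. Teixeira, Time-reversal selection rules for quantum error correction, arXiv:2608.06304 (2026).

\bibitem{KTS}
E. Kubischta, I. Teixeira, and J. M. Silvester, Quantum weight enumerators for real codes with $X$ and $Z$ exactly transversal, arXiv:2306.12526 (2023).

\bibitem{KL}
E. Knill and R. Laflamme, Theory of quantum error-correcting codes, Phys. Rev. A \textbf{55}, 900 (1997).

\bibitem{Teixeira}
I. Teixeira, From Steane to $A_7$: Quantum codes from invariant states, arXiv:2610.00865 (2026).

\bibitem{WHG}
N. Wyderka, F. Huber, and O. G\"uhne, Constraints on correlations in multiqubit systems, Phys. Rev. A \textbf{97}, 060101(R) (2018).

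\bibitem{ME}
D. Miller and J. Eisert, Detecting entanglement from few partial transpose moments and their decay via weight enumerators, arXiv:2604.12576 (2026).

\bibitem{Tran}
M. C. Tran, B. Daki\'c, W. Laskowski, and T. Paterek, Correlations between outcomes of random measurements, Phys. Rev. A \textbf{94}, 042302 (2016).

\bibitem{DK}
H. Derksen and G. Kemper, \emph{Computational Invariant Theory} (Springer, Berlin, 2002), Sec.~2.2.

\bibitem{RR}
S. Ramanan and A. Ramanathan, Some remarks on the instability flag, T\^ohoku Math. J. \textbf{36}, 269 (1984).

\bibitem{Ness}
L. Ness, A stratification of the null cone via the moment map, with an appendix by D. Mumford, Amer. J. Math. \textbf{106}, 1281 (1984).

\bibitem{Walter}
M. Walter, B. Doran, D. Gross, and M. Christandl, Entanglement polytopes: Multiparticle entanglement from single-particle information, Science \textbf{340}, 1205 (2013).

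\bibitem{WL}
S. N. Walck and D. W. Lyons, Only $n$-qubit Greenberger--Horne--Zeilinger states are undetermined by their reduced density matrices, Phys. Rev. Lett. \textbf{100}, 050501 (2008).

\bibitem{SL}
P. W. Shor and R. Laflamme, Quantum analog of the MacWilliams identities for classical coding theory, Phys. Rev. Lett. \textbf{78}, 1600 (1997).

\bibitem{Rains}
E. M. Rains, Quantum shadow enumerators, IEEE Trans. Inf. Theory \textbf{45}, 2361 (1999).

\bibitem{Olver}
P. J. Olver, \emph{Classical Invariant Theory} (Cambridge University Press, Cambridge, 1999), Chap.~5.

\end{thebibliography}

\end{document}
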